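\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mk}{\widehat{\Lambda}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A short proof of the Harriss--Lamb characterisation of substitution tilings with an interval window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harriss and Lamb determined which nonperiodic tilings of the line, projected from $\Z^2$ through an interval window, admit a substitution rule, and which rules they admit. We give a short, self-contained proof of their theorem, for local and nonlocal rules alike. The necessary conditions are read off from the highest and lowest vertices in the strip, with no information about how the labels divide the window. The rules are obtained from a single identity for a finer lattice. No interval exchange, return map or refinement of partitions is needed.
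\end{abstract}

\tableofcontents

\section{Introduction}

Projection from a lattice and iteration of a substitution are the two classical sources of nonperiodic tilings of the line. The Sturmian sequences of Morse and Hedlund \cite{MH} all arise in the first way, and some of them, such as the Fibonacci sequence, also arise in the second. Mas\'akov\'a, Patera and Pelantov\'a \cite{MPP} constructed substitutions for projection tilings with more general interval windows over a quadratic field.

Harriss and Lamb \cite{HL} then answered two questions for arbitrary interval windows and arbitrary directions of projection:
\begin{itemize}
\item When can the tiles be labelled so that the tiling has a substitution rule?
\item Which inflations and subwindows belong to such rules?
\end{itemize}
Their proof codes the tiling by an exchange of at most three intervals. It reduces an arbitrary rule to one whose labels correspond to subintervals of the window, refines this partition by an algorithm, and decides when the algorithm stops by studying the orbits of an expanding map.

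In this paper we prove the same theorem without these steps. The proof uses linear algebra, the density of an irrational rotation, and the finiteness of the set of labels. No result from the papers we cite is assumed.

\section{Main results}\label{sec:main}

Let $V$ and $W$ be distinct lines through the origin of $\R^2$, neither of them a coordinate axis. Let $\pi$ be the projection along $W$ onto $V$, which we identify with $\R$. If $V$ has slope $\alpha$, the \emph{height} of a point is $h(m,n)=n-\alpha m$. This is its projection along $V$ to the vertical axis. For $I\subset\R$ put
\[
\Lambda(I)=\{\pi(z): z\in\Z^2,\ h(z)\in I\}.
\]
A \emph{window} is a bounded half-open interval $I$ of length $|I|>0$, closed at either end. We write $\T(I)$ for the tiling with vertex set $\Lambda(I)$.

A substitution rule inflates labelled tiles by a factor $\lambda>1$ and subdivides each according to its label; the definitions are in Section~\ref{sec:rules}. We do not assume that a rule is primitive, or that the label of a tile can be recognised from the shapes of nearby tiles.

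The following two statements make up the main theorem of Harriss and Lamb \cite[Theorem~5.2]{HL}, announced there as Theorems~2.1 and~2.2.

\begin{theorem}\label{thm:char}
A nonperiodic tiling $\T(\Omega)$ admits a substitution rule if and only if some primitive\footnote{As in \cite{HL}, this means that some power of $M$ has no zero entry. It follows from the other conditions.} $M\in Gl(2,\Z)$ has expanding eigenspace $V$ and contracting eigenspace $W$, and $|\Omega|\in\Q[\lambda]$ for its expanding eigenvalue $\lambda$.
\end{theorem}

To describe the rules, fix $\ell=|\Omega|$. Call a triple $(M,d_-,d_+)$ \emph{admissible} if $M\in Gl(2,\Z)$ acts on $V$ by some $\lambda>1$ and on $W$ by $\mu=\pm1/\lambda$, and
\[
d_\pm\in\Q[\lambda],\qquad d_\pm\ge0,\qquad d_-+d_+=(1-|\mu|)\ell .
\]
Note that this forces $\ell\in\Q[\lambda]$. The map
\[
F(I)=\mu I+[-d_-,d_+]
\]
is then a bijection of the set of windows of length $\ell$. The numbers $d_-$ and $d_+$ are the margins below and above the subwindow $\mu I$ of $F(I)$.

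\begin{theorem}\label{thm:rules}
Let $\T(\Omega)$ be nonperiodic.
\begin{itemize}
\item[(a)] For each admissible triple there are a rule $\sigma$ with factor $\lambda$ and mutually locally isomorphic labellings of all the tilings $\T(I)$ with $|I|=\ell$, such that $\sigma\T(I)=\T(F(I))$.
\item[(b)] For each rule $\sigma$ admitted by $\T(\Omega)$ there is an admissible triple such that $\sigma$ has factor $\lambda$ and sends $\T(\Omega)$ to a tiling $\T(\Omega')$, where $\Omega'$ has the same end points as $F(\Omega)$.
\item[(c)] Rules with different triples are not patch equivalent.
\end{itemize}
\end{theorem}

In particular, a tiling that admits one rule admits infinitely many inequivalent rules with the same factor. In \cite{HL} the subwindow is specified by a vector $s\in\Q^2$. It is the one with $h(s)=d_-$ if $\mu>0$, and with $h(s)=d_-+|\mu|\ell$ if $\mu<0$. The choice of the closed end of $\Omega'$ is discussed in Remark~\ref{rem:ends}. We do not treat the further results of \cite{HL} on locality and on the number of fixed tilings.

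There is related work on symbolic sequences. Adamczewski \cite{Ad} characterised the self-similar codings of rotations by means of a continued fraction algorithm. Bal\'a\v{z}i, Mas\'akov\'a and Pelantov\'a \cite{BMP} used return maps to find the nondegenerate three-interval exchange words fixed by a primitive substitution. The closest recent work is that of Harriss, Koivusalo and Walton \cite{HKW}, who treat Euclidean projection sets in every dimension. There a substitution is a local derivation, the criterion for polytopal windows concerns some power of the inflation, and the proofs use acceptance domains and local inflation--deflation symmetries. Here the labels are arbitrary, and both the inflation and the subwindow are prescribed.

Several of our ingredients are borrowed. Counting cosets to prove unimodularity is the idea of \cite[Theorem~4.2]{HL}, where it is applied to end points of labelling intervals. Set equations for the heights of labelled vertices go back to Rauzy \cite{Ra}, and were applied to Sturmian words by Berth\'e, Ei, Ito and Rao \cite{BEIR}. Building a window from translates of a smaller one is a standard source of local derivations \cite{BSJ,HKW}, and overlapping equations $X=\lambda X+D$ are studied by Bandt and Meyer \cite{BM}. Labelling a tile by its surroundings is also standard; see Priebe and Solomyak \cite{PS}. A lattice refined by a common denominator occurs in \cite[Lemma~5.1]{HL}, where it bounds an orbit.

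The simplification comes from two changes. For necessity we look only at extreme heights, so the shape of the part of the window belonging to a label never matters. For sufficiency we let the refined lattice supply the labels, so there is no algorithm whose termination has to be proved.

\section{Preliminaries}

\subsection{Substitution rules}\label{sec:rules}

A \emph{labelling} of a tiling assigns to each tile an element of a finite set $A$, so that tiles with the same label $a$ have the same length $|a|$. Two tilings are \emph{locally isomorphic}, written $\T\sim\T'$, if they have the same finite patches up to translation. For labelled tilings the patches include their labels.

A \emph{substitution rule} $\sigma$ with factor $\lambda>1$ assigns to each $a\in A$ a labelled tiling $\sigma(a)$ of $[0,\lambda|a|]$. It acts on a labelled tiling by replacing each tile $[x,x+|a|]$ with label $a$ by $\lambda x+\sigma(a)$. Clearly $\T\sim\T'$ implies $\sigma\T\sim\sigma\T'$.

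A tiling \emph{admits} $\sigma$ if it has a labelling $\T$ such that, for every $n$, we have $\T=\sigma^n\T_n$ for some $\T_n\sim\T$. Labels that do not occur in $\T$ are discarded. In proving necessity we use only the consequence $\sigma\T\sim\sigma\T_1=\T$. It gives $\sigma^n\T\sim\T$ for all $n$. If $X$ is the vertex set of $\T$, then $\lambda^nX$ consists of vertices of $\sigma^n\T$, and so
\begin{equation}\label{eq:finite}
\text{every finite subset of $\lambda^nX$ has a translate in $X$.}
\end{equation}

Two rules are \emph{patch equivalent} if, for every $n$, they give the same set of patches $\sigma^n(a)$ once the labels are erased.

\subsection{Projection tilings}

If $V$ is rational then $\T(\Omega)$ is periodic, so we assume from now on that $V$ is irrational. Then $h$ is injective on $\Q^2$, and every coset of a finite-index subgroup of $\Z^2$ has a dense set of heights. Since $(\pi,h)$ are linear coordinates on $\R^2$, bounds on both leave only finitely many lattice points. The two lemmas in this section are well known.

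\begin{lemma}\label{lem:gaps}
For each $\varepsilon>0$ there is $g$ such that $\Lambda(U)$ meets every interval of length $g$, whenever $U$ is an interval of length at least $\varepsilon$.
\end{lemma}

\begin{proof}
By density there are independent $u,v\in\Z^2$ with $|h(u)|+|h(v)|<\varepsilon$. Every translate of the closed parallelogram that they span contains a lattice point. Take $g>|\pi(u)|+|\pi(v)|$.
\end{proof}

Put $L=\pi(\Z^2)$. If $W$ is irrational too, then $\pi$ is injective on $\Q^2$. In that case we define the height of $x=\pi(z)\in\Q L$ to be $x^*=h(z)$. The map $x\mapsto x^*$ is additive and injective, and $\Lambda(I)^*=I\cap L^*$ is dense in any window $I$.

\begin{lemma}\label{lem:LI}
Let $W$ be irrational. An unlabelled tiling that is locally isomorphic to $\T(\Omega)$ and has a vertex in $L$ equals $\T(I)$ for some window $I$ of length $|\Omega|$.
\end{lemma}

\begin{proof}
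For large $k$ its vertex set agrees on $[-k,k]$ with a translate $\Lambda(\Omega)+t_k$. The given vertex shows that $t_k\in L$, so this translate is $\Lambda(\Omega+t_k^*)$. The numbers $t_k^*$ are bounded, because each $\Omega+t_k^*$ contains the height of that vertex. Pass to a subsequence on which $t_k^*$ is constant or strictly monotone. The indicator functions of $\Omega+t_k^*$ then converge at every point to that of a half-open interval $I$ of length $|\Omega|$, and the vertex set is $\Lambda(I)$.
\end{proof}

Finally, suppose that an integer matrix $M$ acts by $\lambda$ on $V$ and by $\mu\ne\lambda$ on $W$. Since $V$ is irrational, so is $\lambda$. Hence so are $\mu=\operatorname{tr}M-\lambda$ and $W$. The space $h(\Q^2)$ has dimension two over $\Q$, and it contains $h(0,1)=1$ and $h(M(0,1))=\mu$. Writing $K$ for the quadratic field $\Q[\lambda]$, we therefore have
\begin{equation}\label{eq:star}
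\lambda L\subset L,\qquad [L:\lambda L]=|\det M|,\qquad (\lambda x)^*=\mu x^*,\qquad (\Q L)^*=K .
\end{equation}

\section{The matrix and the marking construction}

In Section~\ref{sec:matrix} we obtain a unimodular matrix from a rule. In Section~\ref{sec:marks} we obtain a rule from an admissible triple, and Section~\ref{sec:example} gives an example.

\subsection{The matrix of a substitution rule}\label{sec:matrix}

Let $\T$ be a labelling of the nonperiodic tiling $\T(\Omega)$, and let $\sigma$ be a rule with factor $\lambda$ such that $\sigma\T\sim\T$. Put $X=\Lambda(\Omega)$, and let $X_a$ be the set of left end points of tiles with label $a$.

\begin{lemma}\label{lem:matrix}
There is an integer matrix $M$ that acts by $\lambda$ on $V$ and by some $\mu$ on $W$, with $0<|\mu|<1$.
\end{lemma}

\begin{proof}
Put $\Delta=X-X$. By \eqref{eq:finite} we have $\lambda\Delta\subset\Delta$.

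Suppose first that $W$ is rational. Choose a basis $e,w$ of $\Z^2$ with $w\in W$, and rescale so that $\pi(e)=1$. Then $X=\{k\in\Z:k\theta\in J+\Z\}$, where $\theta=h(e)/h(w)$ is irrational and $J=\Omega/h(w)$. Nonperiodicity gives $|J|<1$. Multiplication by $\lambda$ maps the cyclic group generated by $\Delta$ into itself, so $\lambda$ is an integer. Since $\theta X$ is dense in $J$ modulo $1$, the set $\lambda^n\theta X$ is dense in $\R/\Z$ once $\lambda^n|J|>1$. But by \eqref{eq:finite} each of its finite subsets lies in an arc of length $|J|$, a contradiction.

So $W$ is irrational, and by density $\Delta=\{x\in L:|x^*|<\ell\}$. This set generates $L$: any element of $L$ can be moved into $\Delta$ by subtracting a multiple of a nonzero element of $\Delta$. Hence $\lambda L\subset L$, and there is an integer matrix $M$ with $\pi M=\lambda\pi$.

Write the linear form $hM$ as $\mu h+c\pi$. The inclusion $\lambda\Delta\subset\Delta$ says that $M$ keeps the lattice points of the strip $|h|<\ell$ inside that strip. As $\pi$ is unbounded on these points, $c=0$, and then $|\mu|\le1$. Thus $M$ acts by $\lambda$ on $V=\ker h$ and by $\mu\neq\lambda$ on $W=\ker\pi$. We saw above that such a $\mu$ is irrational, so $0<|\mu|<1$.
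\end{proof}

\begin{lemma}\label{lem:unit}
The matrix $M$ has determinant $\pm1$.
\end{lemma}

\begin{proof}
Fix $n$, and let $P_a\subset L$ be the vertex set of $\sigma^n(a)$. By Lemma~\ref{lem:LI}, the vertex set of $\sigma^n\T$ is
\[
\bigcup_{a\in A}(\lambda^nX_a+P_a)=\Lambda(I)
\]
for a window $I$ of length $\ell$. Distinct points of $L$ have distinct heights. So each $P_a$ has a highest point $p_a$, and there is $\varepsilon\in(0,\ell)$ such that, for every $a$, all other points of $P_a$ are lower than $p_a$ by at least $\varepsilon$.

If $x\in X_a$ and $p\in P_a\setminus\{p_a\}$, then $\lambda^nx+p$ has height at most $\sup I-\varepsilon$, because $\lambda^nx+p_a$ is also a vertex. Hence every $y\in L$ with $\sup I-\varepsilon<y^*<\sup I$ lies in one of the cosets $p_a+\lambda^nL$. By density, every coset of $\lambda^nL$ in $L$ contains such a $y$. Therefore $|\det M|^n\le\#A$ for all $n$, and $\det M$ is a nonzero integer.
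\end{proof}

\subsection{The construction}\label{sec:marks}

\begin{proof}[Proof of Theorem~\ref{thm:rules}(a)]
Let $(M,d_-,d_+)$ be admissible. Cut $[-d_-,d_+]$ into equal parts of length at most $|\mu|\ell$. The division points, including both ends, lie in $K$. By \eqref{eq:star} they are the heights of a finite set $D\subset\Q L$. For every window $I$ of length $\ell$ we then have $F(I)=\mu I+D^*$.

Choose an integer $q\ge1$ with $D\subset q^{-1}L$, and call the points of
\[
\mk(I)=\{x\in q^{-1}L:x^*\in I\}
\]
the \emph{marks} of $\T(I)$. The vertices are the marks that lie in $L$. Since $M$ is unimodular, multiplication by $\lambda$ is a bijection of $q^{-1}L$. So $\mk(\mu I+\delta^*)=\lambda\mk(I)+\delta$ for each $\delta\in D$, and taking the union gives
\begin{equation}\label{eq:marks}
\mk(F(I))=\lambda\mk(I)+D .
\end{equation}

\emph{The labels.} By Lemma~\ref{lem:gaps} there is a common bound $g$ for the tile lengths of all the $\T(I)$. Choose $R\ge g$ with
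\[
\lambda R\ge R+\lambda g+\max_{\delta\in D}|\delta| .
\]
Label the tile of $\T(I)$ with left end point $x$ by the pattern of marks around it,
\[
a=(\mk(I)-x)\cap[-R,R].
\]
There are finitely many labels, since each is a subset of the finite set $\mk((-\ell,\ell))\cap[-R,R]$. The label determines the length of the tile, which is the least positive element of $a\cap L$.

\emph{The rule.} Since $\mu I\subset F(I)$, the inflated tile $[\lambda x,\lambda x+\lambda|a|]$ is a union of tiles of $\T(F(I))$. By \eqref{eq:marks} and the choice of $R$, the sets
\[
\mk(F(I))-\lambda x\qquad\text{and}\qquad \lambda a+D
\]
agree on $[-R,R+\lambda g]$. So $a$ determines, relative to $\lambda x$, all marks within distance $R$ of the inflated tile. As $\lambda x\in L$, it also determines which of them are vertices. Thus the tiles that fill the inflated tile, and their labels, depend only on $a$. This defines $\sigma(a)$, and $\sigma\T(I)=\T(F(I))$ as labelled tilings.

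\emph{Local isomorphism.} A labelled patch of $\T(I)$ that starts at $x$ is determined by which of the conditions $x^*+z^*\in I$ hold, as $z$ runs over a finite set $Z=\mk((-\ell,\ell))\cap[-\rho,\rho]$ with $\rho$ large. Since $I$ is half-open, none of the answers changes if $x^*$ is replaced by any point of a short open interval $U$ on the appropriate side of $x^*$. Shrink $U$ so that $U+Z^*$ avoids the end points of $I$. If the end points of another window $I'$ are those of $I+t$, then any $x'\in L$ with height in $U+t$ starts the same labelled patch in $\T(I')$. Such an $x'$ exists by density.

So all the labelled tilings $\T(I)$ are locally isomorphic. Since $\T(I)=\sigma^n\T(F^{-n}(I))$, each of them admits $\sigma$.
\end{proof}

\subsection{Illustration}\label{sec:example}

Let $\tau$ be the golden ratio and $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. With $\pi(m,n)=\tau m+n$ we have $L=\Z[\tau]$, $1^*=1$ and $\tau^*=\mu=-1/\tau$. Windows of length $\tau$ give the Fibonacci tilings, with tiles of lengths $\tau$ and $1$.

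The central subwindow has $d_\pm=1/(2\tau)$, so we can take $D=\{\pm\tau/2\}$ and $q=2$. A long tile $[x,x+\tau]$ is replaced by one long and one short tile. The long one comes first exactly when $\tau x+\tau$ is a vertex of the new tiling. By \eqref{eq:marks}, this happens when $x+\frac12$ or $x+\frac32$ is a mark. The second case would make $x+1$ a vertex, which it is not. So the order is decided by whether $x+\frac12$ is a mark. This separates the two kinds of long tile in the nonlocal rule of \cite[Example~2.5]{HL}.

\section{Substitution rules}

We return to the setting of Section~\ref{sec:matrix}. It remains to show that the window length and the margins lie in $K$, and that the margins can be recovered from the rule. We write $\cl$ for closure.

\begin{lemma}\label{lem:rational}
There is an admissible triple $(M,d_-,d_+)$ with the following property. If a labelling of $\T(I)$, with $|I|=\ell$, is locally isomorphic to $\T$, then $\sigma$ sends it to a tiling $\T(I')$ with $\cl I'=\cl F(I)$.
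\end{lemma}

\begin{proof}
Take $M\in Gl(2,\Z)$ from Lemmas~\ref{lem:matrix} and~\ref{lem:unit}. The sets $\Delta_{ab}=X_a-X_b$ depend only on the local isomorphism class of $\T$, so we may compute them in $\sigma\T$. There, the left end points of the tiles with a given label form a finite union of sets $\lambda X_c+p$ with $p\in L$. Hence each $\Delta_{ab}$ is a finite union of sets $\lambda\Delta_{a'b'}+p$ with $p\in L$.

Let $E$ be the finite set of all suprema and infima of the bounded sets $\Delta_{ab}^*$. The supremum or infimum of a finite union is that of one of its members, so
\[
E\subset\mu E+K .
\]
In the $K$-vector space $\R/K$, the image $\widetilde E$ of $E$ therefore satisfies $\widetilde E\subset\mu\widetilde E$. These sets have the same finite size, so multiplication by $\mu$ permutes $\widetilde E$. Thus $(\mu^k-1)E\subset K$ for some $k\ge1$, and so $E\subset K$. In particular $\ell=\sup(X-X)^*\in K$.

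Now take a labelling of $\T(I)$ as in the statement. By Lemma~\ref{lem:LI} its image is a tiling $\T(I')$ with $|I'|=\ell$. Since $\lambda\Lambda(I)\subset\Lambda(I')$, we have $\cl I'=\mu\cl I+[-d_-,d_+]$ for some $d_\pm\ge0$ with sum $(1-|\mu|)\ell$. If $P_a$ is the vertex set of $\sigma(a)$, then
\[
\Lambda(I')-\lambda\Lambda(I)=\bigcup_{a,b}(\lambda\Delta_{ab}+P_a).
\]
The supremum of the heights on the left is $\sup I'-\inf\mu I=d_++|\mu|\ell$. On the right it lies in $\mu E+K=K$, and it depends only on $\sigma$ and $\T$. So $d_+$ and $d_-$ lie in $K$, and do not depend on $I$ or its labelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}(b) and (c)]
Part (b) is Lemma~\ref{lem:rational} with $I=\Omega$.

For (c), we recover the triple from the unlabelled patches $\sigma^n(a)$. The growth of their lengths determines $\lambda$, and hence $M$. Given a label $a$, translate $\T$ so that a tile with that label starts at $0$. By Lemma~\ref{lem:rational} we have $\sigma^n\T=\T(I_n)$, where the midpoints $m_n$ of the windows $I_n$ satisfy $m_{n+1}=\mu m_n+(d_+-d_-)/2$. Thus
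\[
m_n\longrightarrow m=\frac{d_+-d_-}{2(1-\mu)} .
\]
The patch $\sigma^n(a)$ is the part of $\T(I_n)$ in $[0,\lambda^n|a|]$. By Lemma~\ref{lem:gaps}, the greatest height of its vertices differs from $\sup I_n$ by an amount tending to $0$. So this height tends to $m+\ell/2$, for each of the finitely many labels $a$. The unlabelled patches therefore determine $d_+-d_-$, and the sum $d_++d_-=(1-|\mu|)\ell$ is already known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $\T(\Omega)$ admits a rule, Theorem~\ref{thm:rules}(b) provides $M$ and gives $\ell\in\Q[\lambda]$. The matrices $\lambda^{-n}M^n$ converge to the projection onto $V$ along $W$. This projection has no zero entry, since neither line is a coordinate axis. So $M$ is primitive.

Conversely, given $M$, replace it by $-M$ if necessary so that $\lambda>1$. The triple $(M,0,(1-|\mu|)\ell)$ is admissible, and Theorem~\ref{thm:rules}(a) provides a rule.
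\end{proof}

\begin{remark}[End points]\label{rem:ends}
In \cite[Theorem~2.2]{HL} the target is any window $\Omega'\supset\mu\Omega$ of length $\ell$ whose margins lie in $K$. Such a window is either $F(\Omega)$ or the same interval closed at its other end. In the second case $\Lambda(\Omega')$ and $\Lambda(F(\Omega))$ differ in at most two points, and both contain $\lambda\Lambda(\Omega)$. Give a new label to each tile of $\T(\Omega)$ whose inflated copy contains one of these points, and let its image be the corresponding labelled patch of $\T(\Omega')$. This extends $\sigma$, by at most two labels, to a rule that sends $\T(\Omega)$ exactly to $\T(\Omega')$.

In the other direction, the window in Theorem~\ref{thm:rules}(b) satisfies $\Lambda(\mu\Omega)=\lambda\Lambda(\Omega)\subset\Lambda(\Omega')$. So it contains $\mu\Omega$, except possibly for an end point that is the height of no lattice point.
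\end{remark}

\end{document}
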